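# A short proof of the generalized monodromy conjecture in dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Némethi and Veys defined a class of *allowed* divisors for a function on a normal surface germ whose link is an integral homology sphere. They proved that the poles of the associated topological zeta functions give monodromy eigenvalues. Under a semigroup condition, which holds for all plane curves, they also proved that the zero divisor is allowed and that every eigenvalue arises from a pole. We give a short proof of the whole theorem. The divisor realizing a given eigenvalue is obtained by expanding one rational number in partial fractions along the splice diagram.

## 1. Introduction

Write $\mathbf e(s)=\exp(2\pi\sqrt{-1}\,s)$. Let $(X,0)$ be a normal surface germ whose link is an integral homology sphere, and let $F\neq0$ be an effective Weil divisor on it. Section 2 recalls the topological zeta function $Z(F,W;s)$, allowed divisors $W$, the semigroup condition, and a finite set $\operatorname{Eig}(F)$. For $F=\operatorname{div}f$, this is the set of monodromy eigenvalues of $f$ at the points of $f^{-1}(0)$.

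**Theorem** (Némethi–Veys [NV2]).

**(A)** *If $W$ is allowed and $s_0$ is a pole of $Z(F,W;s)$, then $\mathbf e(s_0)\in\operatorname{Eig}(F)$.*

*Suppose that the diagram of the minimal embedded resolution of $F$ satisfies the semigroup condition. Then:*

**(B)** *The divisor $W=0$ is allowed.*

**(C)** *For every $\lambda\in\operatorname{Eig}(F)$ there are infinitely many effective allowed $W$ such that $Z(F,W;s)$ has a pole $s_0$ with $\mathbf e(s_0)=\lambda$.*

*If $X$ is smooth, the semigroup condition always holds.*

For smooth $X$, the divisor in (B) is that of $dx\wedge dy$, and the divisors in (C) are those of holomorphic $2$-forms.

### Earlier work

The monodromy conjecture for plane curves, which follows from (A) and (B), is due to Loeser [L]. Rodrigues [R] gave an elementary proof and studied normal surfaces. Veys [V2] showed that on a smooth space every eigenvalue comes from a pole for some form, without control of the other poles. Irreducible plane curves were treated in [NV1].

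The general theorem is proved in [NV2], which also shows that (B) and (C) can fail without the semigroup condition. Cauwbergs [C] lifted the plane curve case to motivic zeta functions, following the same method. Fonteyne and Veys [FV] gave counterexamples for several other natural choices of forms. See [V3] for a survey. To my knowledge, the proof in [NV2] is the only previous proof of the full theorem.

### What is new

The contribution here is the proof, above all that of (C), which is the hard part. In [NV2], part (C) rests on four ingredients:

- a splice formula for $Z$ (§3.2);
- a theory of extending allowed divisors across a splice (§4.2);
- an iterated perturbation that prevents residues from cancelling (§6.3);
- an induction over "strict" divisors with "flexible" and "rigid" nodes, which repeatedly modifies earlier choices (§7.4).

We need none of them. We construct the divisor in one pass through the tree, by taking least positive residues. The only possible obstructions to allowedness are certain divisibilities $d\mid i$. We exclude them by showing that **neither $i$ nor $-i$ lies in a semigroup that contains $d$**. We then move the divisor along a ray. On this ray only one node eventually contributes to the residue, and the residue has an explicit nonzero limit. Our proof of (A) also avoids the splice formula and the case distinctions by pole order.

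The argument gives slightly more than (C). The pole can be taken simple. Moreover, Proposition 4 uses the semigroup condition only along the path from the relevant node towards the arrowheads.

Several ingredients are not new, although we prove them here. The identities (3), the local analysis behind Lemmas 1 and 2, and the relation $-i_b\notin S_b$ for $W=0$ appear in [NV2]. The factorization behind Lemma 2 goes back to [EN]. Lemma 3 is a variant of the formula for the Frobenius number of a glued semigroup; compare [D] and [NW, §3]. Small residues are used for plane curves in [NV2, §6.2], together with a size estimate special to that case. Varying a form to make a residue nonzero is an idea from [V2].

The only results we quote are the standard facts about splice diagrams in Section 2 and at the start of Section 6.

## 2. The setting

### The diagram

Let $\pi$ be an embedded resolution of $F$. Its splice diagram $\Gamma$ [EN] is its dual graph, with an arrowhead for each component of $F$ and with the vertices of valency two suppressed. It is a tree. Its vertices are *nodes* $v$, of valency $\delta_v\ge3$, and *ends*, of valency one. An end is either an *arrowhead* or a *leaf*.

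Each end $a$ determines a curve $C_a\subset X$. For an arrowhead it is the corresponding component of $F$. For a leaf it is the image of a chosen disc transverse to the corresponding exceptional curve at a general point. As in [NV2], we consider
$$F=\sum_a m_aC_a,\qquad W=\sum_a(i_a-1)C_a\quad(i_a\in\mathbb Z).$$
At arrowheads $m_a>0$. At leaves $m_a=0$, and we require $i_a\ne0$.

If there is no node, then $X$ is smooth, $F$ has normal crossings, and $Z$ has the form $1/((i+ms)(i'+m's))$. The theorem is then evident, so we assume that there is a node.

A *branch* $b$ at a node $v$ is a connected component of $\Gamma\setminus\{v\}$. It is *full* if it contains an arrowhead, and *empty* otherwise. Every node has a full branch.

A branch is *terminal* if it contains no node. Otherwise its first edge leads to a node $w$. In that case, the branch at $w$ containing $v$ is the *opposite* branch $\bar b$, and the other branches at $w$ are the *children* of $b$. There are at least two children.

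Each branch $b$ has a *weight* $d_b\geq 1$, the determinant of minus the intersection matrix of the exceptional curves in it. Let $D_v$ be the product of the weights at $v$. For nonterminal $b$, let $P_b$ be the product of the weights of its children. We use the following facts from [EN].

- The weights at a node are pairwise coprime.
- For an edge between nodes $v$ and $w$ as above, $q_{vw}:=d_bd_{\bar b}-P_bP_{\bar b}$ is positive.
- If $\pi$ is minimal, every empty terminal branch has weight at least $2$.

### Numerical data

Define $L_b=i_b+m_bs$ for every branch as follows. If $b$ is terminal with end $a$, put $L_b=i_a+m_as$. Otherwise put
$$\frac{L_b}{P_b}=1+\sum_{c\text{ child of }b}\Big(\frac{L_c}{d_c}-1\Big).\tag{1}$$
For a node $v$, define $L_v=\nu_v+N_vs$ by
$$\frac{L_v}{D_v}=2+\sum_{b\text{ at }v}\Big(\frac{L_b}{d_b}-1\Big).\tag{2}$$
Unwinding the recursion gives
$$L_v=\sum_{\text{nodes }w}(2-\delta_w)\ell_{vw}+\sum_{\text{ends }a}(i_a+m_as)\ell_{va},$$
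where $\ell_{vx}$ is the product of the weights adjacent to, but not on, the path from $v$ to $x$. By the multiplicity formula [EN, §10] and adjunction, $N_v$ and $\nu_v-1$ are therefore the multiplicities at $v$ of $\pi^*F$ and $K_\pi+\pi^*W$.

We call the integer $i_b$ the *value* of $b$. It is an affine function of the $i_a$ with $a\in b$, in which each has a positive integer coefficient. The same holds for $\nu_v$ as a function of all the $i_a$. We have $N_v>0$, and $m_b=0$ exactly when $b$ is empty.

If the branch $b$ at $v$ leads to the node $w$, then (1) and (2) give
$$L_v=P_{\bar b}L_b+d_bL_{\bar b},\qquad L_w=d_{\bar b}L_b+P_bL_{\bar b}.\tag{3}$$
Eliminating $L_{\bar b}$, we get
$$d_bL_w=P_bL_v+q_{vw}L_b.\tag{4}$$

### The two zeta functions

The topological zeta function [DL] does not depend on $\pi$. In terms of $\Gamma$ it is
$$Z(F,W;s)=\sum_{v}\frac1{L_v}\Big(2-\delta_v+\sum_{b\text{ terminal at }v}\frac{d_b}{L_b}\Big)+\sum_{vw}\frac{q_{vw}}{L_vL_w},\tag{5}$$
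where $v$ runs over the nodes and $vw$ over the edges between nodes. This is the formula of [V1], adopted as the definition for diagrams in [NV2, §2.4]. It results from the usual definition by summing along each string of exceptional curves.

We have $N_v=\sum_{c\text{ full at }v}(D_v/d_c)m_c$. Hence $d_b\mid N_v$ for every empty branch $b$ at $v$. Put
$$\zeta(T)=\prod_v\frac{(T^{N_v}-1)^{\delta_v-2}}{\prod_{b\text{ empty and terminal at }v}(T^{N_v/d_b}-1)},$$
$$\operatorname{Eig}(F)=\{\lambda:\lambda^{m_a}=1\text{ for some arrowhead }a\}\cup\{\text{zeros of }\zeta\}.$$

Let $F=\operatorname{div}f$. By A'Campo's formula ([A], [EN, §11]), $\zeta$ is the quotient of the characteristic polynomials of the monodromy on $H_1$ and $H_0$ of the Milnor fibre at $0$. For an arrowhead $a$, the eigenvalues at points of $C_a\setminus\{0\}$ are the $m_a$-th roots of unity. These include the eigenvalues on $H_0$ at $0$. So $\operatorname{Eig}(F)$ is the set of all monodromy eigenvalues of $f$.

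### Allowed divisors

Call a branch $b$ *integral* if it is empty and $d_b\mid i_b$. Call it *trivial* if it is empty and $i_b=d_b$.

**Definition.** $W$ is *allowed on $\Gamma$* if every node $v$ with at least $\delta_v-2$ integral branches has at least $\delta_v-2$ trivial branches. It is *allowed* if it is allowed on the diagram of some embedded resolution.

This is the definition of [NV2, §4.1]. Indeed, the star-shaped splice component at $v$ used there has an arrowhead for each full branch, and a boundary vertex decorated by $i_b-1$ for each empty branch $b$. Note that allowedness does not depend on the $i_a$ at arrowheads.

### The semigroup condition

For an empty branch $b$, put $S_b=\mathbb N=\{0,1,2,\dots\}$ if $b$ is terminal. Otherwise put
$$S_b=\sum_{c\text{ child of }b}\frac{P_b}{d_c}\,S_c .$$
The *semigroup condition* of [NV2, §2.2 and §7.1], adapted from [NW], says that $d_b\in S_b$ for every empty branch $b$.

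## 3. Poles give eigenvalues

In this section $\pi$ is arbitrary.

**Lemma 1.** *Suppose that $L_v(s_0)=0$ and that $\alpha_b:=L_b(s_0)/d_b$ is nonzero for all branches $b$ at $v$. Then $L_w(s_0)\ne0$ for all nodes $w$ adjacent to $v$. The sum of the terms of (5) that involve $v$ has at most a simple pole at $s_0$, with residue*
$$\frac1{N_v}\Big(2-\delta_v+\sum_{b\text{ at }v}\frac1{\alpha_b}\Big).$$

*Proof.* If $b$ leads to the node $w$, then (4) gives $L_w(s_0)=q_{vw}\alpha_b$. Substitute this in (5). ∎

When $\lambda^{N_v}=1$, let $k_v(\lambda)\geq1$ be the number of branches $b$ at $v$ that are either full, or empty with $\lambda^{N_v/d_b}\neq1$.

**Lemma 2.**

(a) *If $L_v(s_0)=0$ and $\lambda=\mathbf e(s_0)$, then $\lambda^{N_v}=1$ and $k_v(\lambda)$ is the number of nonintegral branches at $v$.*

(b) *Suppose that $\lambda^{m_a}\ne1$ for all arrowheads $a$. Then $\lambda\in\operatorname{Eig}(F)$ if and only if some node $v$ has $\lambda^{N_v}=1$ and $k_v(\lambda)\ge3$.*

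*Proof.* (a) We have $\lambda^{N_v}=\mathbf e(-\nu_v)=1$. For an empty branch $b$ at $v$ we have $\lambda^{N_v/d_b}=\mathbf e(-\nu_v/d_b)$. By (2), $\nu_v\equiv(D_v/d_b)i_b \pmod{d_b}$. So $\lambda^{N_v/d_b}=1$ exactly when $d_b\mid i_b$.

(b) Write $[n]=1$ if $\lambda^n=1$, and $[n]=0$ otherwise. Put $\eta_v=[m_c]$ if $v$ has exactly one full branch $c$, and $\eta_v=0$ otherwise. We claim that
$$\operatorname{ord}_\lambda\zeta=\sum_v\varepsilon_v,\qquad \varepsilon_v:=(\delta_v-2)[N_v]-\sum_{b\text{ empty at }v}[N_v/d_b]+\eta_v .$$
Indeed, let $b$ be a nonterminal empty branch at $v$, leading to $w$. Then $\bar b$ is the only full branch at $w$, and $m_{\bar b}=N_v/d_b$ by (3). So the term of $b$ cancels $\eta_w$. Every node whose only full branch is nonterminal arises exactly once in this way. If the only full branch at $w$ is terminal, then $\eta_w=0$ by hypothesis. The remaining terms are those of $\zeta$, which proves the claim.

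If $[N_v]=0$, then $\varepsilon_v=0$, because all the integers in brackets divide $N_v$.

If $[N_v]=1$, then $\varepsilon_v=k_v(\lambda)-2+\eta_v$. When $c$ is the only full branch at $v$, we have $N_v=(D_v/d_c)m_c$. By coprimality, $m_c$ is then the greatest common divisor of the $N_v/d_b$ with $b\ne c$. Hence $\eta_v=1$ exactly when $k_v(\lambda)=1$. Thus $\varepsilon_v=\max(k_v(\lambda)-2,0)$, and (b) follows. ∎

**Proof of (A).** Let $W$ be allowed on $\Gamma$, and suppose that $\mathbf e(s_0)\notin\operatorname{Eig}(F)$. We show that $Z$ is regular at $s_0$.

No terminal branch has $L_b(s_0)=0$, because $i_a\neq0$ at leaves and $m_as_0\notin\mathbb Z$ at arrowheads.

Call a node $v$ *critical* if $L_v(s_0)=0$. By Lemma 2, a critical node has at least $\delta_v-2$ integral branches. It therefore has $\delta_v-2$ trivial branches, for which $\alpha_b=L_b(s_0)/d_b$ equals $1$. By (2), the two remaining branches $b_1,b_2$ satisfy
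$$\alpha_{b_1}+\alpha_{b_2}=0.\tag{6}$$

Suppose that some branch $b$ at a critical node has $L_b(s_0)=0$. Choose such a branch minimal under inclusion. It is not terminal, so it leads to a node $w$. By (3), $L_{\bar b}(s_0)=0$ and $w$ is critical. By (6) at $w$, some child $c$ of $b$ has $L_c(s_0)=0$. This contradicts minimality.

So Lemma 1 applies at every critical node. No two critical nodes are adjacent, and each contributes at most a simple pole, with residue $(1/\alpha_{b_1}+1/\alpha_{b_2})/N_v=0$. All other terms of (5) are regular at $s_0$. ∎

## 4. Gaps of the semigroups, and the zero divisor

**Lemma 3.** *Let $b$ be a nonterminal empty branch with $n$ children. For each child $c$, let $x_c$ be an integer such that either $x_c<0$, or $x_c\notin S_c$ and $d_c\in S_c$. Then*
$$(n-1)P_b+\sum_c\frac{P_b}{d_c}x_c\ \notin\ S_b.\tag{7}$$

*Proof.* Suppose that this number equals $\sum_c(P_b/d_c)y_c$ with $y_c\in S_c$. Reducing modulo $d_c$ gives $y_c\equiv x_c\pmod{d_c}$. Either hypothesis on $x_c$ excludes $x_c\in y_c+\mathbb Nd_c$. So $y_c\ge x_c+d_c$ for all $c$. Summing gives $(n-1)P_b\ge nP_b$, which is false. ∎

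By (1), the number in (7) equals
$$\begin{aligned}-i_b&\quad\text{if } x_c=-i_c\text{ for all }c,\\ i_b&\quad\text{if } x_c=i_c-e_cd_c\text{ with integers }e_c\text{ of sum }2n-2.\end{aligned}\tag{8}$$

**Proof of (B).** Take $\pi$ minimal and $W=0$. We show that *no branch is integral*. Since $\delta_v-2\geq1$, this implies that $W$ is allowed.

An empty terminal branch has $i_b=1$ and $d_b\ge2$. So it is not integral, and $-i_b\notin S_b$.

For a nonterminal empty branch, we claim that $i_b\le0$ and $-i_b\notin S_b$. By induction, each of its $n\geq 2$ children has $i_c/d_c\le\frac12$ and $-i_c\notin S_c$. Then (1) gives $i_b/P_b\le1-n/2\le0$, and Lemma 3 with (8) gives $-i_b\notin S_b$. Since $\mathbb Nd_b\subset S_b$, it follows that $d_b\nmid i_b$. ∎

## 5. Every eigenvalue comes from a pole

Let $K$ be the product of all the weights of $\Gamma$.

**Proposition 4.** *Let $\pi$ be arbitrary, and suppose that $\lambda^{m_a}\neq1$ for all arrowheads $a$. Let $v$ be a node with $\lambda^{N_v}=1$ and $k_v(\lambda)\ge3$. Assume that $d_b\in S_b$ for every empty branch $b$ containing $v$. Then, for infinitely many effective allowed $W$, the function $Z(F,W;s)$ has a simple pole whose image under $\mathbf e$ is $\lambda$.*

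*Proof.* Fix $\nu\in\mathbb Z$ such that $s_0=-\nu/N_v$ satisfies $\mathbf e(s_0)=\lambda$.

Call a branch *inward* if it contains $v$, and *outward* otherwise. All branches at $v$ are outward. Every other node has exactly one inward branch.

**Step 1: the construction.** We use partial fractions in the following form, which is the Chinese remainder theorem. If $d_1,\dots,d_n$ are pairwise coprime with product $P$, then every element of $\frac1P\mathbb Z$ can be written as $\sum_j x_j/d_j$, with $x_j\in\mathbb Z$ and $1\le x_j\le d_j$ for $j\ge2$.

Moving away from $v$, we choose one *leading* outward branch at each node and assign values to all outward branches there. The outward branches that are not leading are called *side* branches. We require
$$1\le i_c\le d_c\quad\text{for every side branch }c.\tag{9}$$

- At $v$, choose a full branch as the leading one. Solve the constant term of (2) with $\nu_v=\nu$, subject to (9).
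- Suppose that a nonterminal outward branch $b$ has received its value. As its leading child choose a full child if there is one. Otherwise choose a child $c$ with $d_c\nmid i_b$ if there is one, and otherwise any child. Solve the constant term of (1), subject to (9).

The values assigned to the terminal branches define a divisor $W_0$. Since (1) and (2) hold, the assigned numbers are the values of the outward branches for $W_0$, and $L_v(s_0)=0$. By Lemma 2(a), at least three branches at $v$ are nonintegral.

The construction has two immediate properties.

(i) *If a leading branch is integral, then so are all outward branches at its node.* Indeed, (1) shows that a child $c$ of $b$ has $d_c\mid i_c$ exactly when $d_c\mid i_b$. So (i) follows from the choice of the leading child.

(ii) *Every empty outward branch has positive value. In particular, $i_a\ge1$ at all leaves.* For side branches this is (9). An empty leading branch $c$ is a child of an empty outward branch $b$. By (1) and (9), $i_c/d_c\ge i_b/P_b$, which is positive by induction.

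**Step 2: no inward branch is integral.** Let $b$ be an empty inward branch. We prove by induction on its size that
$$i_b\notin S_b\quad\text{and}\quad -i_b\notin S_b.\tag{10}$$
Since $d_b\in S_b$, this implies $d_b\nmid i_b$.

Let $w$ be the node to which $b$ leads. The only full branch at $w$ is the outward branch $\bar b$, so it is the leading one. Hence every outward child of $b$ is a side branch and satisfies (9). We apply Lemma 3 to both lines of (8), choosing the $e_c$ as follows.

- If $w=v$, all children are side branches. At least two are nonintegral, and so have $i_c<d_c$. Take $e_c=1$ for two such children and $e_c=2$ for the rest. In both lines of (8), all $x_c$ are negative.
- If $w\neq v$, exactly one child $c_0$ is inward. Take $e_{c_0}=0$ and $e_c=2$ for the rest. In both lines of (8), $x_c<0$ for $c\ne c_0$. Moreover, $x_{c_0}=\pm i_{c_0}\notin S_{c_0}$ by induction, and $d_{c_0}\in S_{c_0}$.

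This proves (10).

**Step 3: a ray of allowed divisors.** For each branch $c$ at $v$, let $a(c)$ be the end reached from $c$ by repeatedly passing to the leading child. If $c$ is the leading branch at $v$, then $a(c)$ is an arrowhead.

Every $i_a$ has a positive integer coefficient in $\nu_v$. So we can choose $u_c\in K\mathbb Z$, negative for the leading branch at $v$ and positive for the others, such that
$$W_t=W_0+t\sum_{c\text{ at }v}u_cC_{a(c)}\qquad(t\in\mathbb N)$$
has $\nu_v=\nu$ for all $t$.

The values at leaves remain positive. All values are unchanged modulo $K$, so the set of integral branches is unchanged. A side branch at a node $w\ne v$ contains no $a(c)$, so it still satisfies (9). In particular, it is trivial if it is integral.

We check that $W_t$ is allowed. At $v$ there are at least three nonintegral branches, so there is nothing to check. Let $w\neq v$.

- If the leading branch at $w$ is integral, then by (i) the $\delta_w-2$ side branches are integral, hence trivial.
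- Otherwise, by Step 2, every integral branch at $w$ is a side branch, hence trivial.

In both cases the condition at $w$ holds.

**Step 4: the pole.** Let $t\to\infty$. Fix a branch $c$ at $v$, and let $\sigma$ be the sign of $u_c$. Then $\sigma L_c(s_0)\to+\infty$. For every outward branch $b\subset c$, the number $\sigma L_b(s_0)$ is nondecreasing in $t$. Starting from $L_v(s_0)=0$ and applying (4) edge by edge, we get
$$\sigma L_w(s_0)\to+\infty\quad\text{for every node }w\in c.$$
Also, no terminal branch has $L_b(s_0)=0$, since $i_a\geq1$ at leaves and $m_as_0\notin\mathbb Z$ at arrowheads.

So for large $t$, only the terms of (5) that involve $v$ can be singular at $s_0$. In Lemma 1, all $|\alpha_c|$ tend to infinity. Therefore
$$\operatorname*{Res}_{s=s_0}Z(F,W_t;s)\longrightarrow\frac{2-\delta_v}{N_v}\ne0,$$
and $s_0$ is a simple pole for all large $t$.

Fix such a $t$. For every large integer $k$, the divisor $W_t+kF$ is effective. It is allowed, because it differs from $W_t$ only at arrowheads. Finally,
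$$Z(F,W_t+kF;s)=Z(F,W_t;s+k)$$
has a simple pole at $s_0-k$, and $\mathbf e(s_0-k)=\lambda$. ∎

**Proof of (C).** Take $\pi$ minimal. By Lemma 2(b) and Proposition 4, it remains to treat the case where $\lambda^{m_a}=1$ for some arrowhead $a$.

Choose $i_a\geq1$ such that $s_0=-i_a/m_a$ satisfies $\mathbf e(s_0)=\lambda$. At every other end $a'$, put $i_{a'}=1+tK$ with $t\in\mathbb N$. The resulting divisors are effective and distinct. The values of empty branches agree modulo $K$ with those for $W=0$. By the proof of (B), no branch is integral, so these divisors are allowed.

As $t\to\infty$, we have $L_v(s_0)\to+\infty$ for all nodes $v$, and $L_b(s_0)\to+\infty$ for all terminal branches not ending in $a$. So for large $t$, exactly one term of (5) is singular at $s_0$, and it has a simple pole there. ∎

**Example.** The diagram of $f=(y^2-x^3)^2-4x^5y-x^7$ has two nodes. The node $v$ has $N_v=12$, two leaves of weights $2$ and $3$, and weight $1$ towards $w$. The node $w$ has $N_w=26$, weight $13$ towards $v$, a leaf of weight $2$, and the arrowhead, of weight $1$.

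For $\lambda=\mathbf e(-1/12)$ take $\nu=1$. Step 1 consists of the two expansions
$$\tfrac16+1=\tfrac12+\tfrac23+\tfrac01,\qquad \tfrac02+1=\tfrac22+\tfrac01 .$$
The inward branch at $w$ has value $1$, and $\pm1\notin2\mathbb N+3\mathbb N$, as Step 2 asserts. Here $t=0$ already works. The divisor $W_0+F$ is that of $x(y^2-x^3)\,dx\wedge dy$, and (5) gives
$$Z=\frac{5s+6}{2(12s+13)(s+1)}.$$

## 6. Plane curves

It remains to verify the semigroup condition when $X$ is smooth and $\pi$ is minimal. This is well known, and we include an argument for completeness. Since the link is $S^3$, at most two weights at any node exceed $1$ [EN].

We show by induction that every nonterminal empty branch $b$ satisfies
$$d_b>P_{\bar b},\qquad\text{and}\qquad S_b\text{ contains every integer }\ge d_b/P_{\bar b}.\tag{11}$$
In particular, $d_b\in S_b$. Recall that $P_{\bar b}$ is the product of the other weights at the node of $b$.

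Every child of $b$ has weight greater than $1$, by minimality or by induction. So there are exactly two children, with coprime weights $p<r$, and $d_{\bar b}=1$. Positivity of the edge determinant gives $d_b/P_{\bar b}>pr$. It therefore suffices to show that $S_b$ contains every integer $n\ge pr$.

The child of weight $p$ is terminal, since otherwise (11) would give $p>r$. So $S_b=r\mathbb N+pS_c$, where $c$ is the other child. The semigroup $S_c$ contains every integer $\ge r/p$, either by (11) or because $c$ is terminal. Write $n=rj+py$ with integers $j,y$ and $0\le j<p$. Then $y\ge r/p$, so $n\in S_b$. This proves (11) and completes the proof of the theorem. ∎
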